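\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\rH}{\mathrm{H}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bQ}{\mathbf{Q}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\res}{res}

\title[Logarithmic degeneration on K3 surfaces]{A short proof of the logarithmic Hodge--de Rham degeneration criterion for K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Bragg's classification of the curves on a K3 surface for which the logarithmic Hodge--de Rham spectral sequence fails to degenerate. The argument treats all heights at once and does not use characteristic subspaces.
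\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective variety over an algebraically closed field $k$, and let $D\subset X$ be a strict normal crossings (\emph{snc}) divisor with irreducible components $D_1,\ldots,D_r$. The logarithmic Hodge--de Rham spectral sequence of the pair is
\begin{equation}\label{eq:ss}
  \rE_1^{a,b}=\rH^b(X,\Omega^a_X(\log D))\implies \rH^{a+b}(X,\Omega^\bullet_X(\log D)).
\end{equation}
It degenerates in characteristic $0$. In characteristic $p>0$, Deligne and Illusie proved that $\rE_1^{a,b}=\rE_\infty^{a,b}$ for $a+b<p$ whenever $(X,D)$ lifts over $W_2=W_2(k)$ \cite[4.2]{DI}. For a K3 surface with $D$ empty, degeneration holds in every characteristic by Rudakov and Shafarevich \cite{RS}; see also \cite[1.1]{Deligne}. Bragg \cite{Bragg} discovered that it can fail for nonempty $D$, and determined exactly when it does.

To state his result, let $X$ be a K3 surface in characteristic $p>0$ and put $N=\Pic(X)$. The \emph{height} of $X$ is the height of its formal Brauer group, and $X$ is \emph{supersingular} if this is infinite. In that case $N$ has rank $22$ by the Tate conjecture \cite{Charles,KMP,MP,Maulik}, and its discriminant is $-p^{2\sigma_0}$, where $\sigma_0\geq1$ is the \emph{Artin invariant}. Inside $N/pN$, let $N_0$ be the radical of the intersection form and let $N_D$ be the span of the classes of the $D_i$.

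\begin{theorem}[Bragg]\label{thm:main}
Let $D$ be an snc divisor on a K3 surface $X$ in characteristic $p>0$.
\begin{enumerate}
  \item For $X$ of finite height, \eqref{eq:ss} degenerates.
  \item For $X$ supersingular, \eqref{eq:ss} fails to degenerate exactly when
  \[
    \dim_{\bF_p}(N_D\cap N_0)\geq\sigma_0.
  \]
  For each $r\geq\sigma_0$, every such $X$ carries an snc divisor with exactly $r$ components satisfying this inequality.
\end{enumerate}
\end{theorem}

The purpose of this paper is to give a simpler proof. Let $\rF^\bullet$ be the Hodge filtration of $\rH^2_{\dR}(X)$, and let $B\subset\rF^1$ be the $k$-span of the Chern classes of the $D_i$. Following Bragg, we first show that \eqref{eq:ss} fails to degenerate exactly when $\rF^2\subset B$. We do this with a brief \v{C}ech computation in place of his argument with torsors of connections.

The main work is to decide when $\rF^2\subset B$, and here we take a different route. In \cite{Bragg}, finite height is handled by the Newton--Hodge decomposition and Mazur's theorem. The supersingular case is handled by Ogus's structure theory of characteristic subspaces \cite[\S3]{Ogus}, from which one builds a complete flag in $N_0\otimes k$ and computes its intersections with all subspaces defined over $\bF_p$. We replace both arguments by the following observation. If $\rF^2\subset B$, then the preimage of $B^\perp$ in crystalline cohomology is a lattice of full rank which is stable under Frobenius divided by $p$. This forces $X$ to be supersingular and the lattice to lie in $N\otimes W$, and an index count gives the inequality. The identity which proves stability also shows that if $\rF^2\not\subset B$, then $N_D\otimes k$ injects into de Rham cohomology. The same count then gives the opposite inequality.

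The other results stated as theorems in the introduction of \cite{Bragg} follow with little extra work.

\begin{theorem}[Bragg]\label{thm:equiv}
Let $X$ be a supersingular K3 surface and let $\omega$ be a nonzero global $2$-form. For an snc divisor $D$, the following conditions are equivalent.
\begin{enumerate}
  \item\label{i:dim} $\dim_{\bF_p}(N_D\cap N_0)\geq\sigma_0$.
  \item\label{i:F2} $\rF^2\subset B$.
  \item\label{i:hodge} The Chern class map $N_D\otimes k\to\rH^1(X,\Omega^1_X)$ is not injective.
  \item\label{i:ss} The spectral sequence \eqref{eq:ss} does not degenerate.
  \item\label{i:eta} $\omega=\rd\eta$ for some $\eta\in\rH^0(X,\Omega^1_X(\log D))$.
  \item\label{i:lift} $(X,D)$ has no lift over $W_2$.
\end{enumerate}
Such divisors exist, and each has at least $\sigma_0$ components. Moreover, $\omega$ is Zariski locally exact.
\end{theorem}

Some of our ingredients have close antecedents. Recovering the Picard lattice from Frobenius-fixed vectors, and reading off $\sigma_0$ from its index, are ideas of Ogus \cite[\S\S1, 3]{Ogus}; see also \cite[\S2]{Ito}. Lemma \ref{lem:independent} is a variant of the theorem of van der Geer and Katsura that $N\otimes k$ injects into $\rH^1(X,\Omega^1_X)$ in finite height \cite[10.3]{GK}, and it uses the familiar device of a shortest linear relation. The construction of divisors by Bertini's theorem and the treatment of condition \eqref{i:lift} follow \cite{Bragg}. No result of \cite{Bragg} is assumed.

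\subsection{Summary of this paper}
In \S\ref{sec:log} we compute the differentials of \eqref{eq:ss} for a class of surfaces which includes K3 surfaces. In \S\ref{sec:k3} we determine which spans of Chern classes on a K3 surface contain $\rF^2$. The two theorems are deduced at the end of that section.

\section{Logarithmic de Rham complexes of surfaces}\label{sec:log}

In this section $X$ is a smooth projective surface over $k$ such that $\rH^1(X,\sO_X)=0$ and the ordinary Hodge--de Rham spectral sequence degenerates. Thus $\rF^1=\rH^2(X,\Omega_X^{\geq1})$ and $\rF^2=\rH^0(X,\Omega^2_X)$. Let $D=\sum D_i$ be an snc divisor, and let $B\subset\rF^1$ be the $k$-span of the classes $c_1(\sO(D_i))$.

If $f_i$ is a local equation of $D_i$, a local section of $\Omega^1_X(\log D)$ has the form $\tau+\sum g_i\dlog f_i$ with $\tau$ and the $g_i$ regular. Its residue along $D_i$ is $g_i|_{D_i}$, and the sequence
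\begin{equation}\label{eq:res}
  0\to\Omega^1_X\to\Omega^1_X(\log D)\xrightarrow{\res}\textstyle\bigoplus_i\sO_{D_i}\to0
\end{equation}
is exact \cite[2.3]{EV}.

\begin{proposition}\label{prop:image}
The image of
\[
  \rd_1^{1,0}:\rH^0(X,\Omega^1_X(\log D))\to\rH^0(X,\Omega^2_X(\log D))
\]
is the subspace $B\cap\rF^2$ of $\rH^0(X,\Omega^2_X)$.
\end{proposition}

\begin{proof}
Choose an affine open cover $\{U_\alpha\}$ on which the $D_i$ have equations $f_{i\alpha}$. Classes in $\rF^1$ are represented by \v{C}ech cocycles in $C^1(\Omega^1_X)\oplus C^0(\Omega^2_X)$. We choose signs so that the coboundaries are the pairs $(\tau_\beta-\tau_\alpha,\rd\tau_\alpha)$ with $\tau_\alpha\in\Omega^1_X(U_\alpha)$. For $\lambda\in k^r$, consider the closed logarithmic forms $\theta_\alpha=\sum_i\lambda_i\dlog f_{i\alpha}$. By the definition of $c_1$, the space $B$ consists of the classes of the cocycles $(\theta_\beta-\theta_\alpha,0)$. So a regular $2$-form $\omega$ lies in $B$ if and only if
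\[
  (0,\omega)=(\theta_\beta-\theta_\alpha,0)+(\tau_\beta-\tau_\alpha,\rd\tau_\alpha)
\]
for some $\lambda$ and some regular $\tau_\alpha$. This equation says that the forms $\theta_\alpha+\tau_\alpha$ glue to a global logarithmic form $\eta$ with $\rd\eta=\omega$. Finally, the residues of any global logarithmic $1$-form are constants, since the $D_i$ are proper. Every such form is therefore of the shape $\theta_\alpha+\tau_\alpha$, and its differential $\rd\tau_\alpha$ is regular.
\end{proof}

\begin{proposition}\label{prop:others}
All differentials of \eqref{eq:ss} other than $\rd_1^{1,0}$ vanish. Hence \eqref{eq:ss} degenerates if and only if $B\cap\rF^2=0$.
\end{proposition}

\begin{proof}
The ordinary spectral sequence maps to the logarithmic one, and classes in the image are killed by all differentials. The map is bijective on each $\rE_1^{0,b}$, and it is surjective on $\rE_1^{1,2}$ by \eqref{eq:res}. Since only the columns $a=0,1,2$ are nonzero, this leaves $\rd_1^{1,1}$.

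Put $Q=\Omega^2_X(\log D)/\Omega^2_X$. There are maps $\Omega^1_{D_i}\to Q$ given by $\xi\mapsto\tilde\xi\wedge\dlog f_i$, which are independent of the local lift $\tilde\xi$ and of the equation $f_i$. As
\[
  \rd\bigl(\tau+\textstyle\sum g_i\dlog f_i\bigr)\equiv\textstyle\sum\rd g_i\wedge\dlog f_i \pmod{\Omega^2_X},
\]
the map $\Omega^1_X(\log D)\to Q$ induced by $\rd$ factors through $\rd:\bigoplus\sO_{D_i}\to\bigoplus\Omega^1_{D_i}$. The latter is zero on $\rH^1$, by Hodge--de Rham degeneration for smooth projective curves. So the image of $\rd_1^{1,1}$ dies in $\rH^1(X,Q)$, and thus comes from $\rH^1(X,\Omega^2_X)=\rH^1(X,\sO_X)^\vee=0$.
\end{proof}

\section{Chern classes and logarithmic forms on K3 surfaces}\label{sec:k3}

Now let $X$ be a K3 surface over an algebraically closed field $k$ of characteristic $p>0$. Let $W=W(k)$, with Frobenius $\sigma$. Put $H=\rH^2_{\mathrm{cris}}(X/W)$, let $\Phi$ be its Frobenius, and put $\varphi=\Phi/p$, a $\sigma$-linear operator on $H[1/p]$. We use the following standard facts, valid for all $p$. For the first two, see \cite[\S2]{Deligne} and \cite[\S1]{Ogus}.

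\begin{enumerate}
  \item[(a)] The module $H$ is free of rank $22$, its cup product pairing is perfect, and $H/pH=\rH^2_{\dR}(X)$. We write $\bar x$ for the reduction of $x\in H$. The line $\rF^2$ and the hyperplane $\rF^1$ are each other's orthogonals.
  \item[(b)] We have $\langle\varphi x,\varphi y\rangle=\sigma\langle x,y\rangle$. The crystalline Chern class $N\to H$ lifts $c_1$, preserves the pairings, and has image fixed by $\varphi$.
  \item[(c)] If $x\in H$ and $\bar x\in\rF^1$, then $\varphi x\in H$. This is the elementary inclusion in \cite[8.26]{BO}.
  \item[(d)] If $X$ has finite height $h$, then $1-1/h$ is a slope of $\Phi$ \cite[II 7.2]{Illusie}. In particular, $H[1/p]$ then has no basis fixed by $\varphi$.
  \item[(e)] The map $c_1:N/pN\to\rH^2_{\dR}(X)$ is injective \cite[1.4]{Ogus}. We recall the short proof in Remark \ref{rem:cartier}.
\end{enumerate}

We also use the lemma of Dieudonn\'e and Lang: a finite free $W$-module with a $\sigma$-linear bijection has a basis of fixed vectors (see \cite[4.1]{Katz}).

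Facts (b) and (c) give the identity on which the proof rests. For $L\in N$ and $x\in H$ with $\bar x\in\rF^1$,
\begin{equation}\label{eq:key}
  \langle\overline{\varphi x},c_1(L)\rangle=\langle\bar x,c_1(L)\rangle^p.
\end{equation}
Fix an $\bF_p$-subspace $T\subset N/pN$, and let $B\subset\rF^1$ be the $k$-span of $c_1(T)$. Let $N_W\subset H$ be the $W$-span of all crystalline Chern classes.

\begin{lemma}\label{lem:lattice}
If $\rF^2\subset B$, then $X$ is supersingular and the lattice
\[
  M=\{x\in H:\bar x\in B^\perp\}
\]
is contained in $N_W$.
\end{lemma}

\begin{proof}
As $pH\subset M\subset H$, the lattice $M$ has rank $22$ and nonzero discriminant. The hypothesis says that $B^\perp\subset\rF^1$, so (c) and \eqref{eq:key} give $\varphi M\subset M$. By (b), the discriminants of $\varphi M$ and $M$ have the same valuation. Therefore $\varphi M=M$, and $M$ has a basis fixed by $\varphi$. By (d), $X$ is supersingular.

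It follows that $N$ has rank $22$, so $H[1/p]=N\otimes W[1/p]$ with $\varphi=1\otimes\sigma$. The fixed basis of $M$ thus lies in $(N\otimes\bQ_p)\cap H$. By (e), an element of $N\otimes\bZ_p$ which is divisible by $p$ in $H$ is divisible by $p$ in $N\otimes\bZ_p$. Hence $(N\otimes\bQ_p)\cap H=N\otimes\bZ_p$, and $M\subset N_W$.
\end{proof}

\begin{lemma}\label{lem:independent}
If $\rF^2\not\subset B$, then $c_1:T\otimes k\to B$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $L_1,\ldots,L_s\in N$ lift a basis of $T$. Suppose that there is a nontrivial relation $\sum a_ic_1(L_i)=0$. Choose one with as few nonzero coefficients as possible, scaled so that one of them is $1$. For every $x\in H$ with $\bar x\in\rF^1$, \eqref{eq:key} gives
\[
  \Bigl\langle\bar x,\sum a_i^{1/p}c_1(L_i)\Bigr\rangle^p
  =\Bigl\langle\overline{\varphi x},\sum a_ic_1(L_i)\Bigr\rangle=0.
\]
So $\sum a_i^{1/p}c_1(L_i)$ lies in $(\rF^1)^\perp\cap B=\rF^2\cap B=0$. Subtracting, we get a shorter relation with coefficients $a_i-a_i^{1/p}$, which must be trivial. Then all the $a_i$ lie in $\bF_p$, contradicting (e).
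\end{proof}

\begin{theorem}\label{thm:F2}
We have $\rF^2\subset B$ if and only if $X$ is supersingular and $\dim_{\bF_p}(T\cap N_0)\geq\sigma_0$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:lattice} we may assume that $X$ is supersingular. Let $P\subset\rF^1$ be the $k$-span of $c_1(N)$, which is the image of $N_W$ in $H/pH$. Since $H$ is unimodular and $N$ has discriminant $-p^{2\sigma_0}$, the module $H/N_W$ has length $\sigma_0$. Thus
\begin{equation}\label{eq:length}
  \dim P^\perp=\dim H/(N_W+pH)\leq\sigma_0,
\end{equation}
with equality if $pH\subset N_W$. Next, $T_0=T\cap N_0$ is the kernel of the map $T\to\Hom(N,\bF_p)$ given by the intersection form. Tensoring with $k$, we see that $T_0\otimes k$ consists of those $v\in T\otimes k$ with $c_1(v)\in P^\perp$. So $c_1$ restricts to a surjection
\begin{equation}\label{eq:surj}
  T_0\otimes k\twoheadrightarrow B\cap P^\perp.
\end{equation}

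Suppose that $\rF^2\subset B$. Lemma \ref{lem:lattice} gives $pH\subset M\subset N_W$. Hence equality holds in \eqref{eq:length}, and $B^\perp\subset P$, that is, $P^\perp\subset B$. By \eqref{eq:surj},
\[
  \dim_{\bF_p}T_0\geq\dim(B\cap P^\perp)=\dim P^\perp=\sigma_0.
\]

Suppose that $\rF^2\not\subset B$. Then \eqref{eq:surj} is bijective by Lemma \ref{lem:independent}. As $P\subset\rF^1$ we have $\rF^2\subset P^\perp$, so $P^\perp\not\subset B$. Therefore
\[
  \dim_{\bF_p}T_0=\dim(B\cap P^\perp)<\dim P^\perp\leq\sigma_0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $T=N_D$. As $\rF^2$ is a line, Proposition \ref{prop:others} says that \eqref{eq:ss} fails to degenerate exactly when $\rF^2\subset B$. Theorem \ref{thm:F2} now gives (1) and the criterion in (2).

For existence, let $X$ be supersingular and take $T=N/pN$. This has dimension $22>\dim\rF^1$, so Lemma \ref{lem:independent} and Theorem \ref{thm:F2} show that $\dim N_0\geq\sigma_0$. Given $r\geq\sigma_0$, choose $L_1,\ldots,L_r\in N$ such that the first $\sigma_0$ of them reduce to independent elements of $N_0$. After adding $pnA$ to each, with $A$ ample and $n\gg0$, we may assume that the $L_i$ are very ample. By Bertini's theorem we can successively choose smooth irreducible curves $D_i\in|L_i|$, each transverse to the earlier ones and avoiding their intersection points. Then $D=\sum D_i$ has the required properties.
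\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equiv}]
Conditions \eqref{i:dim}, \eqref{i:F2}, \eqref{i:ss} and \eqref{i:eta} are equivalent by Theorem \ref{thm:F2} and Propositions \ref{prop:image} and \ref{prop:others}. The map in \eqref{i:hodge} is the composite $N_D\otimes k\twoheadrightarrow B\to\rF^1/\rF^2$. It has a kernel if $\rF^2\subset B$, and is injective otherwise by Lemma \ref{lem:independent}. So \eqref{i:F2} and \eqref{i:hodge} are equivalent.

If $(X,D)$ lifts over $W_2$, then $\rd_1^{1,0}=0$ by the theorem of Deligne and Illusie, since $1<p$. Thus \eqref{i:eta} implies \eqref{i:lift}. Conversely, suppose that \eqref{i:hodge} fails. Lifts $X'$ of $X$ over $W_2$ exist and form a torsor under $\rH^1(X,T_X)$ \cite[\S1]{Deligne}. The obstruction to extending line bundles to $X'$ is an additive map $N/pN\to\rH^2(X,\sO_X)$, and translating $X'$ by $\xi$ changes it by cup product of $\xi$ with the Hodge Chern class. The pairing of $\rH^1(X,T_X)$ with $\rH^1(X,\Omega^1_X)$ is perfect, and a basis of $N_D$ has independent Hodge Chern classes. So we can choose $X'$ such that the obstruction vanishes on $N_D$. The group $\rH^1(X,\sO(D_i))$ is dual to $\rH^1(X,\sO(-D_i))$, which vanishes because $D_i$ is connected and reduced and $\rH^1(X,\sO_X)=0$. Hence the sections defining the $D_i$ extend as well, and $(X,D)$ lifts.

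Existence is part of Theorem \ref{thm:main}, and the bound on the number of components follows from \eqref{i:dim}. The curves chosen by Bertini's theorem can be made to avoid any given closed point of $X$. By \eqref{i:eta}, $\omega$ is then exact near that point.
\end{proof}

\begin{remark}\label{rem:cartier}
For completeness, here is the standard proof of (e). Let $L$ have transition functions $g_{\alpha\beta}$, and suppose that $c_1(L)=0$. By the description of $\rF^1$ in \S\ref{sec:log}, we have $\dlog g_{\alpha\beta}=\tau_\beta-\tau_\alpha$ with the $\tau_\alpha$ closed. The Cartier operator $C$ fixes $\dlog g_{\alpha\beta}$, so the forms $C\tau_\alpha-\tau_\alpha$ glue to an element of $\rH^0(X,\Omega^1_X)$, which is zero by \cite{RS}. By Cartier's theorem, a closed $1$-form fixed by $C$ is locally the logarithmic differential of a unit. So after refining the cover we have $\tau_\alpha=\dlog u_\alpha$. The functions $g_{\alpha\beta}u_\alpha/u_\beta$ have zero differential, hence are $p$th powers, and $L\in pN$.
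\end{remark}

\end{document}
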